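\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\begin{frontmatter}

\title{A comparison proof for distance orders on two complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graph $G$, let $R(G)$ be the least dimension in which each total order on
the edges of $G$ is the order of their Euclidean lengths in some placement of
the vertices. Maldonado, Mart\'inez-Sandoval, Raggi and Rold\'an-Pensado proved
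that $R(K_n\sqcup K_n)=n-1$ for all $n\geq3$. Their lower bound rests on two
sharp geometric inequalities whose constants coincide. We give a shorter proof
that needs neither inequality and computes no constant. Among finitely many
hypothetical realizations in $\R^{n-2}$, we choose the one in which the second
copy of $K_n$ is closest to equilateral. An affine dependence of that copy points
to a realization with which it can be compared edge by edge, and the comparison
makes a squared norm negative.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

\subsection{State of the art}

A basic question of distance geometry is how much room is needed to place points
whose distances are partly prescribed. When all the distances are given,
Schoenberg's criterion answers it through the signature of a quadratic
form~\cite{Schoenberg}. When only their order is given, the question belongs to
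nonmetric multidimensional scaling~\cite{Shepard} and to the theory of monotone
embeddings~\cite{BL}, and it is less well understood.

We use the terminology of~\cite{MMRR}. A \emph{realization in $\R^d$} of a total
order $\prec$ on the edges of a graph $G=(V,E)$ is an injective map
$p\colon V\to\R^d$ such that, for all edges $uv$ and $u'v'$,
\[
  uv\prec u'v' \iff \norm{p(u)-p(v)}<\norm{p(u')-p(v')}.
\]
The parameter $R(G)$ is the least $d$ for which all total orders on $E$ have such
a realization. Scaling a realization, or including $\R^d$ in a space of higher
dimension, gives another realization of the same order.

For complete graphs, Shepard~\cite{Shepard} noted that dimension $n-1$ suffices,
and Bilu and Linial~\cite{BL} showed that $R(K_n)\geq\lfloor n/2\rfloor$. The
bound $R(K_n)\leq n-2$ for $n\geq3$ is due to Guttman and
Lingoes~\cite{Guttman,Lingoes}, and was proved geometrically by
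Almendra-Hern\'andez and Mart\'inez-Sandoval~\cite{AM}. Recently Maldonado,
Mart\'inez-Sandoval, Raggi and Rold\'an-Pensado showed that this bound does not
survive the addition of a second copy of $K_n$.

\begin{theorem}[{\cite[Theorem~1.1]{MMRR}}]\label{thm:main}
If $n\geq3$, then
\[
  R(K_n\sqcup K_n)=n-1.
\]
\end{theorem}

Their proof, the only one we know of, splits one copy into two balanced parts and
places the edges of the other copy above the edges joining the parts and below
the edges inside them. An inequality of Maehara and
Deza--Maehara~\cite{Maehara,DM} then bounds from above the ratio of the longest
to the shortest edge of the second copy. Sch\"utte's theorem~\cite{Schutte}
bounds the same ratio from below in $\R^{n-2}$, and the two bounds are
incompatible because their sharp constants agree. Both inequalities are reproved
in~\cite{MMRR}, the second following B\'ar\'any~\cite{Barany}. This takes a
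variance identity, two weighted averages, an estimate for a collision
probability, and an optimization over the sizes of the parts.

\subsection{Our contributions}

We prove Theorem~\ref{thm:main} without either inequality. Instead of fixing one
split, we consider all splits at once, and we compare two copies of $K_n$ that
may come from \emph{different realizations}. Taking a minimum over a finite set
makes the comparison hold for each edge separately. Thus the averaging, the
collision estimate and the optimization are not needed, and there are no
constants to match. The lower bound uses only the expansion of a square and the
linear dependence of $n$ vectors in $\R^{n-1}$.

The new step is this minimal choice among realizations, and the other ingredients
are borrowed. The three-block orders are those of~\cite{MMRR}, with the balance
condition dropped. Identity~\eqref{eq:identity} below is
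classical~\cite{Schoenberg,DM} and is a form of the variance identity used
in~\cite{MMRR}. Applying it to a Radon partition is also the starting point of
the proof of Sch\"utte's theorem in~\cite{Barany,MMRR}. Comparing two
configurations term by term in this identity is an instance of Connelly's
stress--energy method for tensegrities~\cite{Connelly}; to our recollection, the
case of a Radon partition appears in work of Bezdek and Connelly~\cite{BC}. The
upper bound is the standard perturbation of a regular
simplex~\cite{Shepard,BL,AM}. No result from these papers is assumed below.

\subsection{Organization of the paper}

Section~\ref{sec:basic} contains the upper bound and the identity. In
Section~\ref{sec:value} we prove Theorem~\ref{thm:main}, and afterwards recover
the explicit unrealizable orders of~\cite{MMRR}. Section~\ref{sec:final} comments
on the case of a single complete graph.

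\section{Basic properties of distances}\label{sec:basic}

Write $[n]=\{1,\dots,n\}$, and let $tK_n$ be the disjoint union of $t$ copies of
$K_n$. We label the vertices of each copy by $[n]$.

\begin{proposition}\label{prop:upper}
For $n\geq3$ and $t\geq1$ we have $R(tK_n)\leq n-1$.
\end{proposition}

\begin{proof}
Let $r(e)$ be the position of the edge $e$ in the given order. To each copy of
$K_n$ associate the symmetric $n\times n$ matrix with ones on the diagonal and
with $(i,j)$ entry $-\varepsilon r(ij)$, where $ij$ is the edge of that copy. For
small $\varepsilon>0$ all these matrices are close to the identity, hence
positive definite. Each is therefore the Gram matrix of vectors $z_1,\dots,z_n$,
and
\[
  \norm{z_i-z_j}^2=2+2\varepsilon r(ij)\qquad(i\neq j).
\]
These $n$ points span an affine space of dimension at most $n-1$, so we may move
them isometrically into $\R^{n-1}$. Translating the copies apart gives the
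required realization.
\end{proof}

\begin{lemma}\label{lem:identity}
If $z_1,\dots,z_n\in\R^d$ and the real numbers $\lambda_1,\dots,\lambda_n$ sum to
zero, then
\begin{equation}\label{eq:identity}
  \sum_{i<j}\lambda_i\lambda_j\norm{z_i-z_j}^2
  =-\Bigl\lVert\sum_i\lambda_iz_i\Bigr\rVert^2 .
\end{equation}
\end{lemma}

\begin{proof}
The left side equals
$\frac12\sum_{i,j}\lambda_i\lambda_j
\bigl(\norm{z_i}^2+\norm{z_j}^2-2\langle z_i,z_j\rangle\bigr)$.
The terms containing $\norm{z_i}^2$ or $\norm{z_j}^2$ cancel because
$\sum_i\lambda_i=0$, and the remaining terms give the right side.
\end{proof}

\section{The value of $R(K_n\sqcup K_n)$}\label{sec:value}

Call the two copies $G$ and $H$. A \emph{split} is a nonempty proper subset $A$
of $[n]$. A pair $ij$ is \emph{cross} for $A$ if exactly one of $i,j$ belongs to
$A$, and \emph{internal} otherwise. An \emph{$A$-order} is any total order on the
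edges of $G\sqcup H$ in which
\begin{equation}\label{eq:blocks}
  \text{cross edges of }G\ \prec\ \text{edges of }H\ \prec\
  \text{internal edges of }G.
\end{equation}

The case of three collinear points shows the idea. By the triangle inequality,
they cannot be moved so that the middle point gets closer to both ends while the
ends move apart. Any $n$ points in $\R^{n-2}$ have a split with the same
property: one cannot shorten all cross pairs and lengthen all internal ones. An
$A$-order asks $G$ to do exactly this to $H$, but we do not know in advance which
split $H$ will have. We therefore realize an order for every split, and pick a
placement of $H$ that can be compared with all the placements of $G$
(Figure~\ref{fig:compare}).

\begin{figure}[H]
\centering
\begin{tikzpicture}[font=\footnotesize]
  \draw[->] (0,1.5)--(11,1.5);
  \draw[->] (0,0)--(11,0);
  \node[left] at (0,1.5) {minimal realization};
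  \node[left] at (0,0) {realization for $B$};
  \draw[gray,line width=5pt] (4,1.5)--(6.2,1.5);
  \draw[teal,line width=5pt] (0.5,0)--(3.5,0);
  \draw[gray,line width=5pt] (4,0)--(7,0);
  \draw[red!70!black,line width=5pt] (7.5,0)--(10.5,0);
  \draw[dashed] (4,1.5)--(4,-0.2);
  \draw[dashed] (6.2,1.5)--(6.2,-0.2);
  \node[above] at (5.1,1.6) {edges of $H$};
  \node[above] at (2,0.1) {cross edges of $G$};
  \node[above] at (5.1,0.1) {edges of $H$};
  \node[above] at (9,0.1) {internal edges of $G$};
  \node[below] at (4,-0.2) {$1$};
  \node[below] at (6.2,-0.2) {$D$};
  \node[below] at (7,-0.2) {$D_B$};
\end{tikzpicture}
\caption{Edge lengths after scaling. Whatever the split $B$ is, the upper copy
of $H$ fits between the two blocks of the lower copy of $G$.}
\label{fig:compare}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:upper}, it suffices to find an order with no realization
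in $\R^{n-2}$. Suppose, to the contrary, that for every split $A$ some $A$-order
has a realization in $\R^{n-2}$. Fix one such realization for each $A$, scale it
so that the shortest edge of $H$ has length $1$, and let $D_A$ be the length of
the longest edge of $H$. Put $D=\min_A D_A$, and let $y_1,\dots,y_n$ be the
vertices of $H$ in a realization attaining this minimum.

The $n$ vectors $(y_i,1)\in\R^{n-1}$ are linearly dependent, so there are real
numbers $\lambda_i$, not all zero, with $\sum_i\lambda_i=0$ and
$\sum_i\lambda_iy_i=0$. Both signs occur among them, so $B=\{i:\lambda_i>0\}$ is
a split. Let $x_1,\dots,x_n$ be the vertices of $G$ in the realization fixed for
$B$. A pair $i<j$ is cross for $B$ if $\lambda_i\lambda_j<0$, and internal if
$\lambda_i\lambda_j>0$. Hence \eqref{eq:blocks} gives
\begin{align*}
  \norm{x_i-x_j}&<1\leq\norm{y_i-y_j}
    &&\text{if }\lambda_i\lambda_j<0,\\
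  \norm{x_i-x_j}&>D_B\geq D\geq\norm{y_i-y_j}
    &&\text{if }\lambda_i\lambda_j>0.
\end{align*}
In both cases
$\lambda_i\lambda_j\norm{x_i-x_j}^2>\lambda_i\lambda_j\norm{y_i-y_j}^2$, and the
first case occurs at least once. Pairs with $\lambda_i\lambda_j=0$ contribute
nothing to either side. Summing over $i<j$ and applying \eqref{eq:identity}, we
get
\[
  -\Bigl\lVert\sum_i\lambda_ix_i\Bigr\rVert^2
  >-\Bigl\lVert\sum_i\lambda_iy_i\Bigr\rVert^2=0,
\]
which is impossible.
\end{proof}

The theorem is now proved. The argument shows that there is a \emph{bad} split,
meaning a split $A$ such that no $A$-order is realizable in $\R^{n-2}$, but it
does not name one. A reader who wants explicit orders can obtain them by
elimination.

\begin{remark}\label{rem:explicit}
The bad splits are exactly those with part sizes $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$, which are the ones used in~\cite{MMRR}. By symmetry, whether
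$A$ is bad depends only on $a=\min(|A|,n-|A|)$. Since a bad split exists, it is
enough to realize some $A$-order whenever $a<m=\lfloor n/2\rfloor$.

We use the configurations that appear as equality cases in~\cite{Schutte,MMRR}.
Let $P_a\subset\R^{a-1}\times\R^{n-a-1}=\R^{n-2}$ consist of two regular
simplices with unit edges, having $a$ and $n-a$ vertices, each centred at the
origin of its own factor. A unit regular simplex with $k$ vertices has squared
circumradius $(k-1)/(2k)$, so all cross pairs of $P_a$ have the same length
$c_a$, where
\[
  c_a^2=1-\frac{n}{2a(n-a)}.
\]
For $a<m$ we have $0<c_a<c_m<1$. Choose $s$ with $1<s<c_m/c_a$, place $H$ as
$P_m$, and place $G$ as a translate of $sP_a$ disjoint from it, with $A$ as one
of the two simplices. The edges of $H$ have lengths $c_m$ and $1$. Those of $G$
have length $sc_a<c_m$ if cross and $s>1$ if internal. A small generic
perturbation breaks the ties and realizes an $A$-order.
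\end{remark}

The extension to more copies given in~\cite{MMRR} also follows.

\begin{corollary}
If $n\geq3$ and $t\geq2$, then $R(tK_n)=n-1$.
\end{corollary}

\begin{proof}
Extend an unrealizable order on two of the copies to all edges in any way, and
use Proposition~\ref{prop:upper} for the upper bound.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

The dimension enters the lower bound only once, to make the vertices of $H$
affinely dependent. The copy $G$ may be placed in a Euclidean space of any
dimension.

The proof needs one copy to supply the dependence and another to be tested
against it. It therefore gives no new information on a single complete graph, for
which the following question from~\cite{AM,MMRR} is, as far as we know, still
open.

\begin{problem}
For $n\geq7$, is there a total order on the edges of $K_n$ with no realization in
$\R^{n-3}$?
\end{problem}

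\begin{thebibliography}{99}

\bibitem{AM}
V.~H. Almendra-Hern\'andez, L.~Mart\'inez-Sandoval, On prescribing total
preorders and linear orders to pairwise distances of points in Euclidean space,
Comput. Geom. 107 (2022) 101898. See arXiv:2111.08895 for a correction of
February 2026 concerning the lower bound for linear orders.

\bibitem{Barany}
I.~B\'ar\'any, The densest $(n+2)$-set in $\R^n$, in: Intuitive Geometry (Szeged,
1991), Colloq. Math. Soc. J\'anos Bolyai 63, North-Holland, 1994, pp.~7--10.

\bibitem{BC}
K.~Bezdek, R.~Connelly, Two-distance preserving functions from Euclidean space,
Period. Math. Hungar. 39 (1999) 185--200.

\bibitem{BL}
Y.~Bilu, N.~Linial, Monotone maps, sphericity and bounded second eigenvalue,
J. Combin. Theory Ser. B 95 (2005) 283--299.

\bibitem{Connelly}
R.~Connelly, Rigidity and energy, Invent. Math. 66 (1982) 11--33.

\bibitem{DM}
M.~Deza, H.~Maehara, A few applications of negative-type inequalities, Graphs
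Combin. 10 (1994) 255--262.

\bibitem{Guttman}
L.~Guttman, A general nonmetric technique for finding the smallest coordinate
space for a configuration of points, Psychometrika 33 (1968) 469--506.

\bibitem{Lingoes}
J.~C. Lingoes, Some boundary conditions for a monotone analysis of symmetric
matrices, Psychometrika 36 (1971) 195--203.

\bibitem{Maehara}
H.~Maehara, Dispersed points and geometric embedding of complete bipartite
graphs, Discrete Comput. Geom. 6 (1991) 57--67.

\bibitem{MMRR}
G.~L. Maldonado, L.~Mart\'inez-Sandoval, M.~Raggi, E.~Rold\'an-Pensado,
Disconnected graphs and extremal bounds for realizable distance orders,
arXiv:2608.15853 (2026).

\bibitem{Schoenberg}
I.~J. Schoenberg, Remarks to Maurice Fr\'echet's article ``Sur la d\'efinition
axiomatique d'une classe d'espaces distanci\'es vectoriellement applicable sur
l'espace de Hilbert'', Ann. of Math. 36 (1935) 724--732.

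\bibitem{Schutte}
K.~Sch\"utte, Minimale Durchmesser endlicher Punktmengen mit vorgeschriebenem
Mindestabstand, Math. Ann. 150 (1963) 91--98.

\bibitem{Shepard}
R.~N. Shepard, The analysis of proximities: multidimensional scaling with an
unknown distance function. I, Psychometrika 27 (1962) 125--140.

\end{thebibliography}

\end{document}
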